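\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\calA{\mathcal{A}}
\newcommand\calE{\mathcal{E}}
\newcommand\calO{\mathcal{O}}
\newcommand\calZ{\mathcal{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\db{\bar\partial}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\cd{\operatorname{cd}}

\begin{document}

\title{Cohomology and Uniformization of Anosov Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

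\begin{abstract}
Let $\rho$ be an Anosov representation of a hyperbolic group in a complex
simple Lie group $G$, and let $M_\rho$ be the compact quotient of a
Kapovich--Leeb--Porti domain in a flag variety of $G$. Dumas and Sanders
proved a local analogue of the Bers simultaneous uniformization theorem for
$M_\rho$ when the limit set has small Hausdorff dimension. We replace this
hypothesis by a condition which does not involve $\rho$. For surface groups
and free groups, and $G$ not of type $A_1,A_2,A_3,B_2$, it follows that local
uniformization holds at \emph{every} Anosov representation. We also show that
the global version, about which Dumas and Sanders asked, is false. The main
tool is an extension theorem for Dolbeault cohomology in which Hausdorff
dimension is replaced by topological dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

\subsection{Deformations of Anosov quotients}\label{SS:setting}
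Let $X=G/P$ be a complex flag variety of dimension $n$, where $G$ is the
identity component of $\Aut(X)$, and let $\g$ be the Lie algebra of $G$. Fix a
Borel subgroup $B\subset P$ and a parabolic subgroup $Q\supset B$ which is
conjugate to its opposite. Let $W$ be the Weyl group and $w_0$ its longest
element. A \emph{balanced ideal} is a subset $I\subset W$ which is closed
downwards in the Bruhat order and satisfies $W=I\sqcup w_0I$. We fix a balanced
ideal which is left invariant under the Weyl group of $Q$ and right invariant
under that of $P$. Then
\[
   \Phi \ = \ \bigcup_{w\in I} BwP/P
\]
is a closed $Q$-invariant subvariety of $X$. We write $c$ for its complex
codimension, and put $\Phi_x=g\Phi$ for $x=gQ\in G/Q$.

Let $\Gamma\ne1$ be a torsion-free word hyperbolic group, of cohomological
dimension $\cd\Gamma$. We regard $\Hom(\Gamma,G)$ as a complex space, possibly
singular and non-reduced. The $Q$-Anosov representations \cite{Lab,GW} form an
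open subset $\calA$ of this space. Each $\rho\in\calA$ has a continuous
equivariant limit map $\xi:\partial\Gamma\to G/Q$, which sends distinct points
to opposite flags. Put
\[
   \Lambda_\rho=\bigcup_{y\in\partial\Gamma}\Phi_{\xi(y)},\qquad
   \Omega_\rho=X\setminus\Lambda_\rho,\qquad
   M_\rho=\rho(\Gamma)\backslash\Omega_\rho .
\]
By a theorem of Kapovich, Leeb and Porti \cite{KLP}, the action on
$\Omega_\rho$ is properly discontinuous and cocompact. Thus $M_\rho$ is a
compact complex manifold. These manifolds are the fibers of a proper smooth
holomorphic family over $\calA$, cf. \cite[\S3]{DS21}.

A choice of generators embeds $\Hom(\Gamma,G)$ in some $G^r$. By a \emph{slice}
at $\rho$ we mean the intersection of $\Hom(\Gamma,G)$ with a germ of
submanifold of $G^r$ whose tangent space at $\rho$ is complementary to that of
the conjugacy class. Finally, set
\begin{equation}\label{E:m}
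   m \ = \ \begin{cases}
     c-\cd\Gamma, & \text{if $\partial\Gamma$ is a sphere of positive dimension},\\
     c-\cd\Gamma-1, & \text{otherwise}.
   \end{cases}
\end{equation}
This number is independent of $\rho$. Our principal result reads as follows.

\begin{Thm}\label{T:unif}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\Gamma$ is a free group or a closed surface group, and $G$ is simple
and not of type $A_1,A_2,A_3,B_2$;
\item[(ii)] $G$ is simple, with Coxeter number at least $4\cd\Gamma+4$;
\item[(iii)] more generally, $m\ge1$.
\end{enumerate}
Then, for every $\rho\in\calA$, the manifold $M_\rho$ is non-empty and connected
and has the following properties.

a. \ The restriction of the family $\{M_\eta\}$ to a slice at $\rho$ is the
Kuranishi family of $M_\rho$. In particular, every complex structure close
enough to that of $M_\rho$ is isomorphic to $M_\eta$ for some $\eta$ close to
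$\rho$.

b. \ For $\eta\in\calA$, every biholomorphism $\Omega_\rho\to\Omega_\eta$ extends
to an automorphism of $X$. In particular, if some biholomorphism
$M_\rho\to M_\eta$ has a $\Gamma$-equivariant lift, then $\rho$ and $\eta$ are
conjugate in $\Aut(X)$.
\end{Thm}

\begin{Rem}
Some hypothesis is needed: there is an example in \cite{DS21} in which $\rho$ is
rigid and $M_\rho$ is not. For surface groups we leave open the case $c=2$,
which for simple $G$ occurs only in types $A_2$, $A_3$ and $B_2$.
\end{Rem}

The Teichm\"uller space of a closed manifold is the space of its complex
structures modulo isotopy. By Theorem~\ref{T:unif}, the structures of the form
$M_\eta$ make up an open subset of this space. This subset need not be closed.
Recall that a representation of a surface group is \emph{$G$-Fuchsian} if it is
the composition of a Fuchsian representation with the principal homomorphism
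$PSL_2(\CC)\to G$.

\begin{Thm}\label{T:notclosed}
Let $G=PSL_{2k}(\CC)$, $k\ge3$, let $P=Q=B$ and $I=\{w\in S_{2k}:\,w(1)\le k\}$.
Let $\rho$ be a $G$-Fuchsian representation of a closed surface group. Then the
closure of the point $[M_\rho]$ in the Teichm\"uller space contains a complex
structure which is not isomorphic to $M_\eta$ for any $\eta\in\calA$.
\end{Thm}

\subsection{Historical remarks}\label{SS:hist}
When $X=\PP^1$ and $\Gamma$ is a surface group, $M_\rho$ is a pair of Riemann
surfaces, and Bers \cite{Bers} showed that $\rho\mapsto M_\rho$ identifies
$\calA/G$ with the Teichm\"uller space of this pair. In higher dimension,
quotients by Schottky groups were studied by L\'arusson \cite{Lar}, Seade and
Verjovsky \cite{SV}, and Miebach and Oeljeklaus \cite{MO}, under additional
assumptions which allow holomorphic objects to be extended across the limit set.

The general case is the subject of two papers of Dumas and Sanders. In
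\cite{DS20} they computed the Picard group of $M_\rho$ and the low degree
cohomology of line bundles, provided that suitable Hausdorff measures of
$\Lambda_\rho$ vanish. This is the hypothesis of Harvey's extension theorem
\cite{Har}. In \cite{DS21} they showed that the first order deformations of
$M_\rho$ are those of $\rho$, provided that
\begin{equation}\label{E:small}
   \dim_H\Lambda_\rho \ < \ 2n-4 .
\end{equation}
For surface groups and $G$ as in (i) they deduced, with the help of \cite{PSW},
local uniformization on some neighborhood of the principally embedded
quasi-Fuchsian representations and, outside of types $F_4,E_6,E_7,E_8$, of the
Hitchin representations.

Two problems were left open. The first one is to weaken or remove the
hypotheses on Hausdorff dimension \cite[\S1.1]{DS20}. Theorem~\ref{T:unif} and
Corollary~\ref{C:quot} below remove them altogether in cases (i) and (ii). The
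condition \eqref{E:small} can fail in case (i), as we show in
Proposition~\ref{P:large}. The second problem \cite[\S1.1]{DS21} is whether the
theorem of Bers extends to an isomorphism between the Teichm\"uller stack of
$M_\rho$ and the quotient by $G$ of the component of $\calA$ containing the
$G$-Fuchsian representations. By Theorem~\ref{T:unif}, for $G$ as in (i) the two
sides have the same versal deformation spaces at every $\rho$. By
Theorem~\ref{T:notclosed}, the map $\rho\mapsto M_\rho$ is nevertheless not an
isomorphism in general, even onto a connected component.

\subsection{The cohomology of the quotient}\label{SS:quot}
Theorem~\ref{T:unif} is deduced from the case $E=TX$ of the next statement.

\begin{Thm}\label{T:domain}
For every $\rho\in\calA$ and every holomorphic vector bundle $E$ on $X$, the
restriction map $H^j(X,E)\to H^j(\Omega_\rho,E)$ is an isomorphism for
$0\le j\le m$.
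\end{Thm}

\begin{Cor}\label{C:quot}
Let $\rho\in\calA$.

a. \ Let $E$ be a $\Gamma$-equivariant holomorphic vector bundle on $X$ whose
cohomology is concentrated in one degree $l$, and let $E_\rho$ be the induced
bundle on $M_\rho$. Then
\[
   H^j(M_\rho,E_\rho)\ \simeq\ H^{j-l}\big(\Gamma,H^l(X,E)\big),\qquad j\le m .
\]

b. \ If $m\ge1$, then $\Pic(M_\rho)$ is the group of $\Gamma$-equivariant line
bundles on $X$.

c. \ If $m\ge1$, then the field of meromorphic functions on $M_\rho$ is
$\CC(X)^H$, where $H$ is the Zariski closure of $\rho(\Gamma)$. Thus $M_\rho$ is
never Moishezon, and it has only constant meromorphic functions if
$\rho(\Gamma)$ is Zariski dense.
\end{Cor}

Part c settles, for $m\ge1$, the two questions on meromorphic functions raised in
the introduction of \cite{DS20}. Part a is a counterpart for discrete groups, in
a range of degrees, of Teleman's theorem \cite{Tel} on the cohomology of GIT
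quotients.

\subsection{Reduction to a removable singularity theorem}\label{SS:remov}
The only feature of $\Lambda_\rho$ that we use is that it is fibered by
subvarieties over $\partial\Gamma$. Theorem~\ref{T:domain} is a special case of
the following result.

\begin{Thm}\label{T:remov}
Let $X$ be a smooth projective variety of dimension $n$ and let $\Lambda\subset X$
be compact. Let $f:\Lambda\to Y$ be a continuous map to a compact metrizable space
of covering dimension $d$, all of whose fibers are analytic subsets of $X$ of
codimension at least $c$. Then, for every holomorphic vector bundle $E$ on $X$,
the restriction map
\[
   H^j(X,E)\ \longrightarrow\ H^j(X\setminus\Lambda,E)
\]
is an isomorphism for $j\le c-d-2$. If $d\ge1$ and $Y$ is homeomorphic to a
finite simplicial complex, it is also an isomorphism for $j=c-d-1$.
\end{Thm}

When $Y$ is a point this is the theorem of Scheja \cite{Sche}. When $Y$ is a
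Cantor set or a circle we obtain the same range $j\le c-2$, although $\Lambda$
may even have positive Lebesgue measure.

\subsection{A sketch of the proof}\label{SS:sketch}
Put $p=n-c$ and $F=K_X\otimes E^*$. Let $H^i(\Lambda)$ be the Dolbeault
cohomology of germs of $F$-valued forms along $\Lambda$. A $\db$-closed
$(0,j)$-form $\alpha$ on $X\setminus\Lambda$ defines, by integration, a
continuous functional
\[
   \beta\ \mapsto\ \int\alpha\wedge\db\chi\wedge\beta
\]
on $H^{n-j-1}(\Lambda)$, where $\chi$ is a cut-off function equal to $1$ near
$\Lambda$. If $H^{n-j}(\Lambda)=0$, this functional is the only obstruction to
extending the class of $\alpha$, cf. Proposition~\ref{P:dual}.

The Leray spectral sequence of $f$ gives $H^i(\Lambda)=0$ for $i>p+d$, and with it
the range $j\le c-d-2$. This is one degree short of what case (i) of
Theorem~\ref{T:unif} requires for surface groups. To gain this degree, we show
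that $H^{p+d}(\Lambda)$ carries no non-zero \emph{continuous} functional when $Y$
is a polyhedron. Repeated use of the Mayer--Vietoris sequence reduces this to an
approximation theorem for a pair of nearby fibers of $f$.

\section{Neighborhoods of analytic sets. The Andreotti--Grauert theorem}\label{S:AG}

This section collects the facts about $q$-convexity on which the proof rests. In
Sections \ref{S:AG}--\ref{S:prgerms}, $X$ is any smooth projective variety of
dimension $n$, $\omega$ is a K\"ahler form on $X$, $F$ is a holomorphic vector
bundle on $X$, and $0\le p<n$.

\subsection{Germs along a compact set}
For an open set $U\subset X$, let $\calZ^i(U)$ be the Fr\'echet space of smooth
$\db$-closed $(0,i)$-forms on $U$ with values in $F$. We give $H^i(U,F)$ the
quotient topology. For a compact set $K\subset X$ put
\[
   H^i(K)\ =\ \varinjlim_{U\supset K}H^i(U,F).
\]
This is the cohomology of the complex of germs of smooth forms along $K$. It is
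also the cohomology of $K$ with coefficients in the topological restriction of the
sheaf $\calO(F)$, cf. \cite[II.4.11]{God}. We call a linear functional on $H^i(K)$
\emph{continuous} if its composition with $\calZ^i(U)\to H^i(K)$ is continuous for
every open $U\supset K$.

\subsection{Complete neighborhoods}
A smooth real function is \emph{$(p+1)$-convex} if its Levi form has at least
$n-p$ positive eigenvalues at each point. An open set is \emph{$(p+1)$-complete} if
it has a $(p+1)$-convex exhaustion function. Part a of the next theorem is due to
Barlet \cite{Bar}, see also \cite[Th.~1, 2]{Dem90}. Part b is due to Andreotti and
Grauert \cite{AG}, see also \cite[Ch.~IX, \S4]{Dem}.

\begin{Thm}\label{T:AG}
a. \ A compact analytic subset of $X$ of dimension at most $p$ has a fundamental
system of $(p+1)$-complete neighborhoods.

b. \ Let $\psi$ be a $(p+1)$-convex exhaustion function on $U$. Then $H^i(U,F)=0$
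for $i>p$, and the restriction map $H^p(U,F)\to H^p(\{\psi<a\},F)$ has dense image
for every $a\in\RR$.
\end{Thm}

\subsection{An approximation lemma}
We combine these facts with the standard device of adding to $\psi$ a function with
logarithmic poles, cf. \cite{Dem90}.

\begin{Lem}\label{L:runge}
Let $A\subset X$ be a compact analytic subset of dimension at most $p$.

a. \ $H^i(A)=0$ for $i>p$.

b. \ Let $U\supset A$ be a $(p+1)$-complete open set. A continuous functional on
$H^p(A)$ which vanishes on the image of $H^p(U,F)$ is zero.
\end{Lem}

\begin{proof}
Part a is immediate from Theorem~\ref{T:AG}.

For part b, write $A$ as the common zero set of sections $s_1,\dots,s_N$ of a
Hermitian line bundle on $X$, and put $u=\sum|s_i|^2$. Then
$i\partial\db\log u\ge-C\omega$ outside $A$, for some $C>0$. The function
$t\mapsto\log(e^t+\delta)$ is convex, with derivative between $0$ and $1$. Hence
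the smooth functions $v_\delta=\log(u+\delta)$, $0<\delta\le1$, satisfy
$i\partial\db v_\delta\ge-C\omega$ on $X$.

Let $\chi:U\to[0,1]$ be smooth, compactly supported and equal to $1$ near $A$. The
$v_\delta$ are bounded in $C^2$ on the support of $d\chi$. Therefore
$i\partial\db(\chi v_\delta)\ge-C'\omega$, with $C'$ independent of $\delta$. Let
$\psi$ be a $(p+1)$-convex exhaustion function on $U$. Since the support of $\chi$
is compact, there is $\varepsilon>0$ such that
\[
   \psi_\delta\ =\ \psi+\varepsilon\chi v_\delta
\]
is a $(p+1)$-convex exhaustion function on $U$ for all $\delta$. Put
$V_\delta=\{\psi_\delta<\frac\varepsilon2\log\delta\}$. On $A$ we have
$\psi_\delta=\psi+\varepsilon\log\delta$, so $A\subset V_\delta$ for small $\delta$.
Outside any given neighborhood of $A$, the $\psi_\delta$ are bounded below uniformly
in $\delta$. Thus the $V_\delta$, for small $\delta$, form a fundamental system of
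neighborhoods of $A$.

The given functional induces a continuous functional on $H^p(V_\delta,F)$. It
vanishes on the image of $H^p(U,F)$, which is dense by Theorem~\ref{T:AG}.b, so it
is zero. Every element of $H^p(A)$ comes from some $V_\delta$, and the lemma follows.
\end{proof}

\section{The integration functional. Proof of Theorem \ref{T:remov}}\label{S:dual}

Here we state the two properties of the groups $H^i(\Lambda)$ that we need and derive
Theorem~\ref{T:remov} from them by duality. We keep the notation of that theorem. We
may assume $1\le c\le n$, and we put
\[
   p=n-c,\qquad F=K_X\otimes E^*,\qquad \Omega=X\setminus\Lambda .
\]
For a closed subset $Z\subset Y$ we write $\Lambda_Z=f^{-1}(Z)$.

\subsection{Cohomology along $\Lambda$}
The next theorem is proved in Section~\ref{S:prgerms}.

\begin{Thm}\label{T:germs}
Let $Z\subset Y$ be a closed subset of covering dimension at most $e$.

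a. \ $H^i(\Lambda_Z)=0$ for $i>p+e$.

b. \ If $e\ge1$ and $Z$ is homeomorphic to a finite simplicial complex, then every
continuous functional on $H^{p+e}(\Lambda_Z)$ is zero.
\end{Thm}

\subsection{A criterion for extension}
The following is a form of Serre duality for open manifolds, compare \cite{Lau} and
\cite[Ch.~VII]{BS}. We give the proof, since $H^j(\Omega,E)$ is not known in advance
to be Hausdorff.

\begin{Prop}\label{P:dual}
Let $0\le j<n$. Suppose that $H^{n-j}(\Lambda)=0$ and that every continuous functional
on $H^{n-j-1}(\Lambda)$ is zero. Then $H^j(X,E)\to H^j(\Omega,E)$ is an isomorphism.
\end{Prop}

\begin{proof}
Consider the exact sequence
\begin{equation}\label{E:les}
   H^{i-1}(\Lambda)\xrightarrow{\ \tau\ }H^i_c(\Omega,F)
   \xrightarrow{\ \iota_i\ }H^i(X,F)\longrightarrow H^i(\Lambda).
\end{equation}
If $U\supset\Lambda$ is open and $\beta\in\calZ^{i-1}(U)$, then $\tau[\beta]$ is the
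class of $\db\chi\wedge\beta$, where $\chi$ has compact support in $U$ and equals $1$
near $\Lambda$. Since $H^{n-j}(\Lambda)=0$, the map $\iota_{n-j}$ is surjective and
$\iota_{n-j+1}$ is injective.

A class in $H^j(X,E)$ which vanishes on $\Omega$ pairs to zero with the image of
$\iota_{n-j}$. By Serre duality on $X$ it is zero. This proves injectivity.

Let $\alpha$ be a smooth $\db$-closed $E$-valued $(0,j)$-form on $\Omega$. Integration
against $\alpha$ is a linear functional $\lambda$ on $H_c^{n-j}(\Omega,F)$, and
\[
   \lambda(\tau[\beta])\ =\ \int_\Omega\alpha\wedge\db\chi\wedge\beta,
   \qquad \beta\in\calZ^{n-j-1}(U).
\]
The right hand side is continuous in $\beta$. So $\lambda\circ\tau=0$ by assumption,
and $\lambda$ factors through $H^{n-j}(X,F)$. By Serre duality, $\lambda$ is then
given by integration against a closed form $\alpha_0$ on $X$. It remains to show that
$\alpha'=\alpha-\alpha_0|_\Omega$ is exact.

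Let $\calE^i$ be the Fr\'echet space of smooth $E$-valued $(0,i)$-forms on $\Omega$.
Its dual is the space of compactly supported $F$-valued $(0,n-i)$-currents on $\Omega$,
and these currents also compute $H^*_c(\Omega,F)$. Hence $\alpha'$ is annihilated by
all closed compactly supported currents. If $j=0$, this says that $\alpha'=0$. If
$j>0$, the Hahn--Banach theorem shows that $\alpha'$ lies in the closure of
$\db\calE^{j-1}$.

We claim that $\db\calE^{j-1}$ is closed. By the closed range theorem for Fr\'echet
spaces \cite[IV.7.7]{Scha}, it is enough to check that the transpose of
$\db:\calE^{j-1}\to\calE^j$ has weak-$*$ closed range. This range consists of the closed
compactly supported $(0,n-j+1)$-currents $T$ whose class in $H^{n-j+1}_c(\Omega,F)$ is
zero. Since $\iota_{n-j+1}$ is injective, the last condition means that $T$ annihilates
the restrictions of all closed $E$-valued $(0,j-1)$-forms on $X$. Both this condition
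and the equation $\db T=0$ are weak-$*$ closed, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T:remov}}
If $j\le c-d-1$, then $n-j>p+d$, and $H^{n-j}(\Lambda)=0$ by Theorem~\ref{T:germs}.a.
If $j\le c-d-2$, then $H^{n-j-1}(\Lambda)=0$ as well. If $j=c-d-1$, then $n-j-1=p+d$, and
under the additional hypothesis on $Y$ we can use Theorem~\ref{T:germs}.b. In both cases
Proposition~\ref{P:dual} applies. \hfill$\square$

\section{Proof of Theorem \ref{T:germs}}\label{S:prgerms}

\subsection{Proof of Theorem \ref{T:germs}.a}\label{SS:leray}
The map $f:\Lambda_Z\to Z$ is a continuous map of compact Hausdorff spaces. By proper
base change, the stalk at $y$ of $R^bf_*(\calO(F)|_{\Lambda_Z})$ is $H^b(f^{-1}(y))$. It
vanishes for $b>p$ by Lemma~\ref{L:runge}.a. The cohomology of $Z$ with coefficients in
any sheaf vanishes in degrees greater than $e$, cf. \cite[II.5.12]{God}. The assertion
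now follows from the Leray spectral sequence. \hfill$\square$

\subsection{The Mayer--Vietoris map}
For compact sets $K_1,K_2\subset X$ there is a natural exact sequence
\begin{multline}\label{E:MV}
   H^{i-1}(K_1)\oplus H^{i-1}(K_2)\longrightarrow H^{i-1}(K_1\cap K_2)\\
   \xrightarrow{\ \Delta\ }H^i(K_1\cup K_2)\longrightarrow H^i(K_1)\oplus H^i(K_2).
\end{multline}

\begin{Lem}\label{L:cont}
If $\lambda$ is a continuous functional on $H^i(K_1\cup K_2)$, then
$\lambda\circ\Delta$ is continuous.
\end{Lem}

\begin{proof}
Let $U\supset K_1\cap K_2$ be open. The compact sets $K_1\setminus U$ and
$K_2\setminus U$ are disjoint. Choose a smooth function $\chi$ on $X$ which is $0$ on an
open neighborhood $N_1$ of the first set and $1$ on an open neighborhood $N_2$ of the
second. For $\beta\in\calZ^{i-1}(U)$, the forms $\chi\beta$ and $(\chi-1)\beta$ extend by
zero to neighborhoods of $K_1$ and $K_2$ respectively, and their difference on $U$ is
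$\beta$. Hence $\Delta[\beta]$ is the class of $\db\chi\wedge\beta$, extended by zero to
$U'=U\cup N_1\cup N_2$. This formula defines a continuous map
$\calZ^{i-1}(U)\to\calZ^i(U')$.
\end{proof}

Suppose now that $Z$ is triangulated, with $\dim Z\le e$ and $e\ge1$. For a closed
$e$-simplex $\sigma$, the set $Z$ is the union of the closed subsets $\sigma$ and
$Z\setminus\mathring\sigma$, which meet along $\partial\sigma$. Let
\[
   \Delta_\sigma:\ H^{p+e-1}(\Lambda_{\partial\sigma})\ \longrightarrow\ H^{p+e}(\Lambda_Z)
\]
be the corresponding map in \eqref{E:MV}.

\begin{Lem}\label{L:span}
If $u\in H^{p+e}(\Lambda_Z)$ restricts to zero on $\Lambda_\sigma$ for every $e$-simplex
$\sigma$, then $u$ lies in the sum of the images of the maps $\Delta_\sigma$.
\end{Lem}

\begin{proof}
Let $\sigma_1,\dots,\sigma_N$ be the $e$-simplices, let $Z_0$ be the $(e-1)$-skeleton,
and put $Z_k=Z_{k-1}\cup\sigma_k$. By Theorem~\ref{T:germs}.a, $u$ restricts to zero on
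$\Lambda_{Z_0}$.

Suppose that $u$ restricts to zero on $\Lambda_{Z_{k-1}}$. We have
$Z_{k-1}\cap\sigma_k=\partial\sigma_k$. By the exactness and naturality of \eqref{E:MV},
there is $v\in H^{p+e-1}(\Lambda_{\partial\sigma_k})$ such that $u-\Delta_{\sigma_k}v$
restricts to zero on $\Lambda_{Z_k}$. The class $\Delta_{\sigma_k}v$ vanishes over
$\sigma_k$ and over $Z\setminus\mathring\sigma_k$, hence over every $\sigma_i$. So
$u-\Delta_{\sigma_k}v$ again satisfies the hypothesis of the lemma. We replace $u$ by
this class and continue. After $N$ steps we arrive at zero.
\end{proof}

\subsection{Proof of Theorem \ref{T:germs}.b}
We use induction on $e$. Let $\lambda$ be a continuous functional on
$H^{p+e}(\Lambda_Z)$, and let $u\in H^{p+e}(\Lambda_Z)$ be represented by a closed form
on a neighborhood of $\Lambda_Z$.

By Theorem~\ref{T:AG}.a, each fiber $f^{-1}(y)$, $y\in Z$, has a $(p+1)$-complete
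neighborhood $U_y$ on which this form is defined. The form is exact on $U_y$, because
$p+e>p$. As $\Lambda$ is compact, $U_y$ contains the preimage of a neighborhood of $y$.
We can therefore triangulate $Z$ so finely that each $\Lambda_\sigma$ lies in some
$U_y$. Then Lemma~\ref{L:span} applies to $u$, and it suffices to prove that
$\lambda\circ\Delta_\sigma=0$ for every $e$-simplex $\sigma$. By Lemma~\ref{L:cont}, this
is a continuous functional on $H^{p+e-1}(\Lambda_{\partial\sigma})$.

If $e=1$, then $\Lambda_{\partial\sigma}$ is the union of two fibers of $f$. Thus it is a
compact analytic set of dimension at most $p$. By \eqref{E:MV}, $\Delta_\sigma$ kills the
classes which extend to $\Lambda_\sigma$. In particular, it kills the image of
$H^p(U_y,F)$, where $U_y\supset\Lambda_\sigma$. Hence $\lambda\circ\Delta_\sigma=0$ by
Lemma~\ref{L:runge}.b.

If $e\ge2$, then $\lambda\circ\Delta_\sigma=0$ by the induction hypothesis, applied to the
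$(e-1)$-dimensional complex $\partial\sigma$. \hfill$\square$

\section{Anosov representations. Proof of Theorem \ref{T:unif}}\label{S:anosov}

We return to the notation of Subsection~\ref{SS:setting}, fix $\rho\in\calA$, and write
$\Lambda,\Omega,M$ for $\Lambda_\rho,\Omega_\rho,M_\rho$. Once
Theorem~\ref{T:domain} is available, the passage from $\Omega$ to $M$ goes along the
lines of \cite{Lar,DS20,DS21}.

\subsection{Proof of Theorem \ref{T:domain}}
The limit set fibers over $\partial\Gamma$, as observed in \cite{KLP}. Indeed,
$\Phi\cap w_0\Phi$ is a closed subvariety invariant under a maximal torus. Since
$I\cap w_0I=\emptyset$, it contains no fixed point of the torus, so it is empty. The group
$G$ is transitive on pairs of opposite flags. Hence the varieties $\Phi_{\xi(y)}$ are
pairwise disjoint, and the compact set
\[
   \big\{(y,x)\in\partial\Gamma\times X:\ x\in\Phi_{\xi(y)}\big\}
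\]
projects homeomorphically onto $\Lambda$. This gives a continuous map
$f:\Lambda\to\partial\Gamma$ whose fibers are translates of $\Phi$. By \cite{BM},
$\partial\Gamma$ has covering dimension $d=\cd\Gamma-1$. It remains to apply
Theorem~\ref{T:remov}. \hfill$\square$

\subsection{The codimension of $\Phi$}

\begin{Lem}\label{L:codim}
Each of the conditions \textup{(i)}, \textup{(ii)} of Theorem~\ref{T:unif} implies $m\ge1$.
\end{Lem}

\begin{proof}
The preimage of $\Phi$ in $G/B$ is the union of the cells indexed by $w\in I$, which have
codimension $\ell(w_0w)$. Since $I$ is balanced,
\[
   c\ =\ \min\{\ell(w):\ w\notin I\}.
\]
In case (i) we have $m=c-2$, and it is shown in \cite[\S4]{DS20} that, for these $G$, a
balanced ideal contains all elements of length at most $2$.

In case (ii) let $h$ be the Coxeter number. There is a reduced word for $w_0$ which begins
with $\lfloor h/2\rfloor$ blocks, each containing every simple reflection once
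\cite[Ch.~V, \S6, Ex.~2]{Bou}. Suppose that $\ell(w)\le h/4$. A reduced word for $w_0w$ is
obtained from this word by deleting $\ell(w)$ letters, which leaves at least $\ell(w)$
blocks intact. So it contains a reduced word for $w$ as a subword, and $w\le w_0w$. One of
these two elements lies in $I$, and therefore $w\in I$. Thus
$c\ge\lfloor h/4\rfloor+1\ge\cd\Gamma+2$.
\end{proof}

For the proof of Theorem~\ref{T:unif} we may now assume $m\ge1$. Then
$H^0(\Omega,\calO)=\CC$ by Theorem~\ref{T:domain}, so $\Omega$ is non-empty and connected.
Since $H^0(X,TX)=\g$ and $H^1(X,TX)=0$, cf. \cite{Bott}, we also get
\begin{equation}\label{E:rigid}
   H^0(\Omega,T\Omega)\ =\ \g,\qquad H^1(\Omega,T\Omega)\ =\ 0 .
\end{equation}

\subsection{Proof of Theorem \ref{T:unif}.a}
Let $R$ be a local Artin $\CC$-algebra with maximal ideal $\mathfrak m$ and residue field
$\CC$. Put
\[
   G_R\ =\ \ker\big(G(R)\to G\big)\ =\ \exp(\g\otimes\mathfrak m).
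\]
By the second equality in \eqref{E:rigid} and induction on the length of $R$, every
deformation of $\Omega$ over $R$ is trivial. The automorphism group of the trivial
deformation $\Omega\times\Spec R$ is $\exp(H^0(\Omega,T\Omega)\otimes\mathfrak m)$, which is
$G_R$ by the first equality.

A deformation of $M$ over $R$ is the same as a $\Gamma$-equivariant deformation of
$\Omega$. In a trivialization of the latter, $\gamma\in\Gamma$ acts by an element of
$G_R\cdot\rho(\gamma)$. Consequently, every deformation of $M$ over $R$ has the form
\[
   M_\eta\ =\ \eta(\Gamma)\backslash(\Omega\times\Spec R),
\]
where $\eta:\Gamma\to G(R)$ is a homomorphism lifting $\rho$. Moreover, the isomorphisms of
deformations $M_\eta\to M_{\eta'}$ are the elements of $G_R$ which conjugate $\eta$ to
$\eta'$.

Let $S$ be a slice at $\rho$, and let $D\subset G$ be a germ of submanifold at $1$
complementary to the centralizer of $\rho$. Since $\Hom(\Gamma,G)$ is a $G$-invariant
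subspace of $G^r$, conjugation gives an isomorphism of germs
\begin{equation}\label{E:prod}
   D\times S\ \simeq\ \big(\Hom(\Gamma,G),\rho\big).
\end{equation}
Taking for $R$ the dual numbers, we see that the Kodaira--Spencer map
$T_\rho S\to H^1(M,TM)$ is bijective.

The family over $S$ is formally versal. Indeed, let $R'\to R$ be surjective, let
$\eta\in S(R)$, and let $M_{\eta'}$ be a deformation over $R'$ whose reduction is isomorphic
to $M_\eta$. As $G_{R'}\to G_R$ is surjective, we may conjugate $\eta'$ so that it lifts
$\eta$. Then the $S$-component of $\eta'$ in \eqref{E:prod} also lifts $\eta$, and it defines
a deformation isomorphic to $M_{\eta'}$.

Let $K$ be the Kuranishi space of $M$, cf. \cite{Kur,Dou}. The family over $S$ is induced by
a holomorphic map $\kappa:S\to K$. By formal versality, the formal Kuranishi family is induced
from $S$ by a formal map $\kappa'$ in the opposite direction. Both maps commute with the
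Kodaira--Spencer isomorphisms. Hence $\kappa\kappa'$ and $\kappa'\kappa$ are the identity on
tangent spaces, and so they are automorphisms of the completed local rings. Thus $\kappa$
induces an isomorphism of completed local rings, and is therefore an isomorphism of germs.
\hfill$\square$

\subsection{Proof of Theorem \ref{T:unif}.b}
By \eqref{E:rigid}, a biholomorphism $\phi:\Omega_\rho\to\Omega_\eta$ induces an automorphism
$\phi_*$ of the Lie algebra $\g$. Let $\mathfrak p_x\subset\g$ be the algebra of vector fields
vanishing at $x\in X$. The map $x\mapsto\mathfrak p_x$ identifies $X$ with a conjugacy class
of parabolic subalgebras, and $\phi_*\mathfrak p_x=\mathfrak p_{\phi(x)}$ for
$x\in\Omega_\rho$. Hence $\phi_*$ preserves this class, and the resulting automorphism of $X$
extends $\phi$. \hfill$\square$

\subsection{Proof of Corollary \ref{C:quot}}
In the spectral sequence
\[
   H^a\big(\Gamma,H^b(\Omega,E)\big)\ \Longrightarrow\ H^{a+b}(M,E_\rho),
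\]
Theorem~\ref{T:domain} lets us replace $\Omega$ by $X$ in the rows $b\le m$. Of these rows
only $b=l$ can be non-zero. This proves part a.

Let $m\ge1$, so that $c\ge d+2$. The argument of Subsection~\ref{SS:leray}, applied to the
constant sheaf, gives $\check H^i(\Lambda,\ZZ)=0$ for $i>2(n-c)+d$. By Alexander duality,
$H_j(X,\Omega;\ZZ)=0$ for $j<2c-d$, and in particular for $j\le3$. Hence
\[
   H^2(\Omega,\ZZ)\ =\ H^2(X,\ZZ)\ =\ \Pic(X).
\]
Theorem~\ref{T:domain} gives $H^1(\Omega,\calO)=0$, so a line bundle on $\Omega$ is determined
by its Chern class. It follows that every line bundle on $\Omega$ extends to $X$. Morphisms of
line bundles extend uniquely, by the case $j=0$ of Theorem~\ref{T:domain}. Therefore
$\Gamma$-equivariant structures extend uniquely too, and part b is proved.

A meromorphic function on $\Omega$ is a ratio of two sections of the line bundle of its polar
divisor. The bundle and the sections extend to $X$, so the function is rational. A rational
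function invariant under $\rho(\Gamma)$ is invariant under $H$. Finally, $H$ is infinite and
acts faithfully on $X$, so its generic orbits have positive dimension, and $\CC(X)^H$ has
transcendence degree less than $n$. \hfill$\square$

\section{Two examples. Proof of Theorem \ref{T:notclosed}}\label{S:examples}

The first example shows that Theorem~\ref{T:unif} cannot be made global. The second shows
that its case (i) cannot be obtained by estimating Hausdorff dimensions.

\subsection{Proof of Theorem \ref{T:notclosed}}
Here $X$ is the variety of complete flags in $\CC^{2k}$, and $\Phi_x$ consists of the flags
whose line lies in the $k$-dimensional member $x^k$ of the flag $x$. Thus $c=k\ge3$, and
\eqref{E:rigid} holds for all $\eta\in\calA$. The domain $\Omega_\rho$ is the preimage of
\[
   \Omega'\ =\ \PP^{2k-1}\setminus\bigcup_{y\in\partial\Gamma}\PP\big(\xi(y)^k\big).
\]
As $\rho$ is $G$-Fuchsian, the set removed from $\PP^{2k-1}$ is semialgebraic, of real
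codimension $2k-1\ge5$. So $\Omega'$ is simply connected. Let $M'$ be the compact manifold
$\rho(\Gamma)\backslash\Omega'$. Writing $\Fl(V)$ for the bundle of complete flags in a vector
bundle $V$, we have $X=\Fl(T\PP^{2k-1})$ and $M_\rho=\Fl(TM')$.

The irreducible representation of $SL_2$ on $\CC^{2k}$ preserves a symplectic form. Hence
$\rho(\Gamma)$ preserves the associated contact distribution $C\subset T\PP^{2k-1}$. Let
$N=T\PP^{2k-1}/C$. We use the same letters for the induced bundles on $M'$, and denote by
$\theta:TM'\to N$ the projection. Put
\[
   V_t\ =\ \big\{(v,u)\in TM'\oplus N:\ \theta(v)=tu\big\},\qquad t\in\CC .
\]
This is a holomorphic family of vector bundles on $M'$, with $V_0=C\oplus N$. For $t\ne0$ the
first projection is an isomorphism $V_t\simeq TM'$, which depends continuously on $t$.
Trivialize the family $\Fl(V_t)$ smoothly over $[0,1]$. Then all $t\in(0,1]$ give the same point
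$[M_\rho]$ of the Teichm\"uller space, and $M_0=\Fl(C\oplus N)$ gives a point in its closure.

The fundamental group of $M_0$ is $\Gamma$, and its universal cover $\widetilde M_0$ is the part
over $\Omega'$ of the bundle $\Fl(C\oplus N)\to\PP^{2k-1}$. The group $Sp_{2k}(\CC)\times\CC^*$,
where $\CC^*$ rescales $N$, acts on this bundle with finite kernel. So the Lie algebra of
holomorphic vector fields on $\widetilde M_0$ contains $\mathfrak{sp}_{2k}\oplus\CC$.

Suppose that $M_0\simeq M_\eta$. The connected covering $\Omega_\eta\to M_\eta$ gives a
surjection from $\pi_1(M_\eta)\simeq\Gamma$ onto $\Gamma$. Surface groups are Hopfian, so
$\Omega_\eta\simeq\widetilde M_0$. By \eqref{E:rigid}, the algebra $\mathfrak{sp}_{2k}\oplus\CC$
then embeds in $\mathfrak{sl}_{2k}$. But a non-trivial $2k$-dimensional representation of
$\mathfrak{sp}_{2k}$ is irreducible, so its centralizer in $\mathfrak{sl}_{2k}$ is zero. This
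contradiction proves the theorem. \hfill$\square$

\subsection{A surface group with a large limit set}
We use the classical construction of Kleinian groups from necklaces of spheres, together with
the twistor fibration over $S^6$.

\begin{Prop}\label{P:large}
For $G$ of type $D_4$ there are data as in Subsection~\ref{SS:setting}, with $\Gamma$ a closed
surface group, and a representation $\rho\in\calA$ such that
$\dim_H\Lambda_\rho\ge2n-3$.
\end{Prop}

\begin{proof}
Let $X$ be one component of the variety of isotropic $4$-planes in $\RR^{7,1}\otimes\CC$. Then
$n=6$ and $G=PSO_8(\CC)$. Let $Q$ be the stabilizer of an isotropic line, and for such a line
$x$ let $\Phi_x\simeq\PP^3$ be the set of planes containing $x$. This corresponds to a balanced
ideal, because a coordinate isotropic $4$-plane contains exactly one of two opposite coordinate
lines. Convex cocompact subgroups of $SO_0(7,1)$ are $Q$-Anosov \cite{GW}, and their limit maps
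parametrize the usual limit sets $L$ in the sphere $S^6$ of real isotropic lines.

The pairs consisting of $x\in S^6$ and a point of $\Phi_x$ form the $12$-dimensional homogeneous
space $SO(7)/U(3)$. It maps to $X$ injectively and equivariantly, hence diffeomorphically. So
$\Lambda_\rho$ is the preimage of $L$ under a smooth fibration $X\to S^6$, and
$\dim_H\Lambda_\rho=6+\dim_HL$. It remains to find a convex cocompact surface group with
$\dim_HL\ge3$.

Let $R$ be even. Take a Hamiltonian cycle in the grid $\{1,\dots,R\}^6$, dilate it by $2$, and
add the midpoints of its edges. We get a cycle in $\ZZ^6$ which contains
$\Sigma=\{2,4,\dots,2R\}^6$. Consecutive vertices are at distance $1$, and all other pairs are at
distance at least $\sqrt2$. Consider the balls of radius $1/\sqrt3$ about the vertices.
Consecutive spheres meet at exterior angle $\pi/3$, and all other pairs of closed balls are
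disjoint. By the Poincar\'e polyhedron theorem, the inversions $s_a$ in these spheres generate a
discrete group, isomorphic to the reflection group of a compact hyperbolic polygon with angles
$\pi/3$. Its fundamental polyhedron has finitely many sides and no cusps, so the group is convex
cocompact. Let $\Gamma$ be a torsion-free subgroup of finite index consisting of even words. It
is a closed surface group.

If $a,b\in\Sigma$ are distinct and $z$ lies in the ball about $b$, then
\[
   |s_a'(z)|\ =\ \frac1{3|z-a|^2}\ \ge\ \frac1{12|a-b|^2}.
\]
The series $\sum|a|^{-6}$ over the non-zero points of an orthant of $\ZZ^6$ diverges. Hence, for
large $R$,
\[
   \sum_{a\in\Sigma\setminus\{b\}}\big(12|a-b|^2\big)^{-3}\ \ge\ 1
   \qquad\text{for all }b\in\Sigma .
\]
Fix $z\in\RR^6$ outside all the closed balls. By the chain rule, the sum of $|\gamma'(z)|^3$ over
the reduced words $\gamma$ of length $k\ge1$ in the $s_a$, $a\in\Sigma$, does not decrease with
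$k$. These words represent distinct elements, and the points $\gamma z$ stay in a bounded set.
Thus the Poincar\'e series diverges at the exponent $3$. The critical exponent of a convex
cocompact group equals $\dim_HL$, by Sullivan's theorem \cite{Sul}, and so $\dim_HL\ge3$.
\end{proof}

\end{document}
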